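\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Zt}{\widetilde Z}

\title{A mirror of orthogonal gauge theory\\ with the hidden FI-parameters turned on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mirror of three dimensional $\mathcal N=4$ $SO(N_c)$ gauge theory with $N$
flavors, obtained by Feng and Hanany from O3-planes, is a bad quiver. Its sphere
partition function diverges, and the FI-parameters dual to the $N$ masses are
hidden. We construct a mirror which has neither defect. We keep the symplectic
nodes and replace the orthogonal nodes by $\mathcal N=2$ unitary nodes with two
tensors, two determinant fields and a monopole superpotential. All $N$ masses are
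then parameters of the Lagrangian. We prove that the partition function converges
for any squashing, and that on the round sphere it equals that of the $SO(N_c)$
theory for all $N_c$, all $N\ge N_c-1$ and arbitrary masses. For even $N_c$ the
equality includes $N$ free hypermultiplets. The essential step is an exact
evaluation of the partition function of the new node by difference equations.
\end{abstract}

\section{Introduction}

Three dimensional mirror symmetry \cite{IS} relates two $\mathcal N=4$ gauge
theories with the same infrared limit. It exchanges the Higgs and Coulomb branches,
and it exchanges masses and FI-parameters. Many pairs follow from S-duality of brane
setups \cite{HW}. For unitary gauge groups there is also a sharp quantitative test:
the two sphere partition functions agree as functions of all masses and
FI-parameters \cite{KWY,BP}.

Feng and Hanany \cite{FH} used O3-planes to find the first mirror of $SO(N_c)$ with
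$N$ flavors. It is a quiver of alternating orthogonal and symplectic groups, and
they checked it by counting dimensions of moduli spaces. Two things prevent a test
by partition functions. First, the quiver is bad in the sense of Gaiotto and Witten
\cite{GW}, and its matrix integral diverges. Second, for $N_c>2$ it has no abelian
factor, so the partners of the masses are ``hidden FI-parameters'' \cite{Kap,FH}
which do not appear in its Lagrangian.

Much has been learned since. The moduli spaces of orthosymplectic quivers have been
described by nilpotent orbits and Hall--Littlewood polynomials \cite{GW,CHMZ,CH}.
Indices of good orthosymplectic mirror pairs have been compared \cite{HMZ}, and the
fixed points of bad symplectic theories have been identified \cite{AC}. O5-planes
give non-simply laced quivers \cite{CFHM}, which have a monopole formula but no known
Lagrangian. Recently the unitary mirrors of symplectic theories were derived from
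Aharony duality \cite{CG}, but that work leaves out orthogonal groups. To our
knowledge there has been no Lagrangian mirror of $SO(N_c)$, for general $N_c$, which
has a finite partition function or in which the masses can be turned on.

In this paper we give one. Let $Z_{N_c}(m)$ be the round sphere partition function
of $SO(N_c)$ with $N$ flavors of real masses $m_1,\dots,m_N$. It is finite in the good
range $N\ge N_c-1$. Let $\Zt_{N_c}(m)$ be the partition function of the quiver
defined in section 3.2. Our main result is that, for all $k\ge1$ and throughout the
good range, $\Zt_{N_c}$ converges absolutely and
\begin{equation}\label{main}
\Zt_{2k+1}(m)=Z_{2k+1}(m),\qquad
\Zt_{2k}(m)=Z_{2k}(m)\prod_{i=1}^N\frac1{2\cosh\pi m_i}.
\end{equation}
There is no undetermined constant or phase. The last product is the contribution of
$N$ free hypermultiplets. The new Lagrangian has only $\mathcal N=2$ supersymmetry
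manifest. We prove (\ref{main}); the full infrared equivalence is a proposal for which
(\ref{main}) is the evidence.

Several ingredients come from earlier work. The idea of using a unitary group with
both two-index tensors is taken from the four dimensional Lagrangians of \cite{GHLS};
see also \cite{Dtype}, where such nodes are related to orthogonal gauge theories. The
cubic coupling is that of the linear sigma model for the Lagrangian Grassmannian
\cite{GSZ}, and the corresponding integral kernel appears in \cite{SW}. Linear monopole
superpotentials were studied in \cite{BBP}. Our difference equations are a $BC$ analogue
of Kaneko's system \cite{Kan}, and we derive them by the residue method used for kernel
identities in \cite{KNS}. The final gluing uses Cauchy determinants as in \cite{KWY,BP}.
What we add is the three dimensional node, its evaluation for all ranks, and the
resulting mirrors.

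Section 2 collects the facts we need. Section 3 defines the new node and the new
quivers, and proves convergence. Section 4 evaluates the node. The mirrors of
$SO(2k+1)$ and $SO(2k)$ are treated in sections 5 and 6, each starting from an example.
Section 7 gives two checks involving the axial symmetry, and section 8 concludes.

\section{Some facts concerning sphere partition functions}

We write $Sp(r)$ for the group of rank $r$. We use $\sh u=2\sinh\pi u$,
$\ch u=2\cosh\pi u$ and $f(u\pm v)=f(u+v)f(u-v)$.

\subsection{The squashed sphere}

Let $b>0$ be the squashing parameter, $\omega=b+1/b$ and $s(u)=2\sin\pi bu$. The
hyperbolic gamma function $G(u)$ \cite{Rui} is invariant under $b\to1/b$ and obeys
\begin{equation}\label{G}
G(u+b)=s(u)G(u),\qquad G(u)G(\omega-u)=1,\qquad \lim_{u\to0}2\pi u\,G(u)=1 .
\end{equation}
Its poles are at $u=-jb-j'/b$ with integers $j,j'\ge0$, and $G(b)=b$, $G(1/b)=1/b$. For
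bounded $\re u$, away from the poles,
\begin{equation}\label{bound}
|G(u)|\le C\,e^{\pi\re(u-\omega/2)\,|\im u|}.
\end{equation}
This bound is locally uniform for complex $b$ near the positive axis.

By localization \cite{HHL}, a vector multiplet gives an integral
$|W|^{-1}\int\prod_a(dz_a/i)\prod_\alpha G(\alpha(z))^{-1}$ along the imaginary
direction. A chiral multiplet of R-charge $R$ gives a factor $G(\omega R/2+\rho)$ for
each of its gauge and flavor weights $\rho$. We call $\omega R/2$ the \emph{parameter}
of the multiplet. Superpotential terms have parameter $\omega$.

In $\mathcal N=2$ language an $\mathcal N=4$ theory has an axial symmetry, which we
record by two positive numbers with
\begin{equation}
\kappa+\tau=\omega .
\end{equation}
In the $SO(N_c)$ theory the hypermultiplets have parameter $\kappa/2$ and the adjoint
has parameter $\tau$. In the mirror the roles are exchanged. An $Sp(r)$ node of the
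mirror and a fundamental half-hypermultiplet therefore contribute
\begin{equation}\label{measure}
d\mu_r(x)=\frac{G(\kappa)^r}{2^rr!}\prod_\alpha\frac{G(\kappa+\alpha(x))}{G(\alpha(x))}
\prod_{j=1}^r\frac{dx_j}{i},\qquad \chi(x)=\prod_{j=1}^rG(\tau/2\pm x_j).
\end{equation}

\subsection{The line $\kappa=b$}

The round sphere with the $\mathcal N=4$ R-charges is $b=\kappa=\tau=1$. It lies on
the line $\kappa=b$, $\tau=1/b$, along which $\mathcal N=4$ matrix integrals are
independent of $b$ \cite{CKS}. We will prove (\ref{main}) on this whole line. With
$x=i\xi/b$, equations (\ref{G}) turn (\ref{measure}) into
\begin{equation}\label{round}
d\mu_r=\frac{\Delta(\xi)^2d^r\xi}{2^rr!},\qquad \chi=\prod_j\frac1{\ch\xi_j},\qquad
\Delta(\xi)=\prod_j\sh2\xi_j\prod_{i<j}\sh(\xi_i\pm\xi_j).
\end{equation}
On the orthogonal side we write the mass parameters as $\eta_i=ibm_i$, and get
\begin{align}
Z_{2k+1}&=\int\frac{d^k\lambda}{2^kk!}\,
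\frac{\prod_j\sh^2\lambda_j\prod_{j<l}\sh^2(\lambda_j\pm\lambda_l)}
{\prod_i\big[\ch m_i\prod_j\ch(m_i\pm\lambda_j)\big]},\label{Zodd}\\
Z_{2k}&=\int\frac{d^k\lambda}{2^{k-1}k!}\,
\frac{\prod_{j<l}\sh^2(\lambda_j\pm\lambda_l)}{\prod_{i,j}\ch(m_i\pm\lambda_j)}.\label{Zeven}
\end{align}

\subsection{The quivers given by O3-planes}

For $N\ge2k$ define
\begin{equation}\label{ranks}
r_j=\min(j,k,N-j)\quad(0\le j\le N),\qquad n_i=r_{i-1}+r_i\quad(1\le i\le N).
\end{equation}
The mirror of $SO(2k+1)$ found in \cite{FH} is
\begin{equation}\label{FHquiver}
SO(n_1+2)-Sp(r_1)-SO(n_2+2)-\cdots-Sp(r_{N-1})-SO(n_N+2),
\end{equation}
with one extra half-hypermultiplet at the symplectic node $j=k$ and another at $j=N-k$.
The mirror of $SO(2k)$ with $N-1$ flavors is the same quiver with $SO(n_i)$ in place of
$SO(n_i+2)$.

In the first quiver each $SO(n+2)$ has $n$ flavors, and in the second each $Sp(r)$ has
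$2r$ flavors. When one eigenvalue of such a node goes to infinity, the integrand tends
to a positive limit. Both matrix integrals therefore diverge.

\section{The unitary node}

\subsection{Fields and superpotential}

Consider the $\mathcal N=2$ $U(n)$ gauge theory, with no Chern--Simons term, and with
the chiral multiplets of Table 1.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
field & $U(n)$ & $Sp(n)$ & $SU(2)$ & parameter\\ \hline
$Q$ & fundamental & $\mathbf{2n}$ & $\mathbf 1$ & $\tau/2$\\
$P$ & conjugate antisymmetric & $\mathbf 1$ & $\mathbf 1$ & $\kappa$\\
$X$ & conjugate symmetric & $\mathbf 1$ & $\mathbf 1$ & $0$\\
$B$ & determinant & $\mathbf 1$ & $\mathbf 2$ & $\kappa/2$\\ \hline
\end{tabular}
\caption{The unitary node. The parameters are defined up to mixing with the gauged $U(1)$.}
\end{table}

The superpotential is
\begin{equation}\label{W}
W=PQQ+V_++V_-,
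\end{equation}
where $V_\pm$ are the monopole operators of flux $(\pm1,0,\dots,0)$ and the flavor
indices of $QQ$ are contracted with the symplectic form.

Let us check that $V_\pm$ are allowed. As a linear form in the Cartan variables $\zeta_a$,
their gauge charge is proportional to
\[
2n\zeta_1-2\sum_{a>1}(\zeta_1+\zeta_a)-4\zeta_1+2\sum_a\zeta_a=0 .
\]
Their parameter is
\[
\tfrac12\big[n\kappa+(n-1)(\omega/2-\kappa)+(n+1)\omega/2+\tau\big]-(n-1)\omega/2=\omega .
\]
The flavor symmetry preserved by (\ref{W}) contains $Sp(n)\times SU(2)$ and a single
$U(1)$, the axial one.

Two observations motivate this node, though the proofs do not use them. First, the F-term
of $P$ makes the $n$ vectors $Q$ span an isotropic subspace of $\mathbb C^{2n}$. The meson
$M=QXQ$ therefore sweeps out the elements of $\mathfrak{sp}(n)$ with $M^2=0$, just as the
meson of $SO(n+2)$ with $n$ flavors does. Second, expectation values for $B$ and for an
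invertible $X$ break $U(n)$ to $SO(n)$. Then $P$ becomes the adjoint and $PQQ$ becomes the
$\mathcal N=4$ superpotential. We interpret the real mass $\eta$ for the $SU(2)$ as the
hidden FI-parameter of the orthogonal node.

With $z_a=\zeta_a+\tau/2$ the partition function of the node is
\begin{equation}\label{S}
S_n(x;\eta)=\frac1{n!}\int\prod_{a=1}^n\frac{dz_a}{i}\,J(z;x)\,G(Y\pm\eta),\qquad
Y=\frac\kappa2+\sum_a\Big(z_a-\frac\tau2\Big),
\end{equation}
\begin{equation}\label{J}
J(z;x)=\frac{\prod_{a,i=1}^nG(z_a\pm x_i)}
{\prod_{a\ne c}G(z_a-z_c)\prod_{a<c}G(z_a+z_c)\prod_{a\le c}G(z_a+z_c+\kappa)} .
\end{equation}
The contour is $\re z_a=\tau/2-\delta$ with small $\delta>0$, so that every chiral
multiplet has positive R-charge. We set $S_0=G(\kappa/2\pm\eta)$. The function $S_n$ is
invariant under permutations and sign changes of the $x_i$.

\subsection{The new quivers}

For $SO(2k+1)$ with $N$ flavors we take
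\begin{equation}\label{quiver}
U(n_1)-Sp(r_1)-U(n_2)-\cdots-Sp(r_{N-1})-U(n_N),
\end{equation}
with the ranks (\ref{ranks}) and the same two half-hypermultiplets as before. The subgroup
$Sp(r_{i-1})\times Sp(r_i)\subset Sp(n_i)$ of each unitary node is gauged. The symplectic
adjoints couple to the mesons $M$ and to the half-hypermultiplets as in an $\mathcal N=4$
theory. Thus
\begin{equation}\label{Zt}
\Zt_{2k+1}=\int\prod_{j=1}^{N-1}d\mu_{r_j}(x^{(j)})\;\chi(x^{(k)})\chi(x^{(N-k)})
\prod_{i=1}^NS_{n_i}(x^{(i-1)},x^{(i)};\eta_i).
\end{equation}
The manifest $SU(2)^N$ is identified with $Sp(1)^N$ inside the flavor group $Sp(N)$.

For $SO(2k)$ with $N$ flavors we take the quiver (\ref{quiver}) for $N+1$ flavors and
replace the leftmost $U(1)$ node by a half-hypermultiplet of $Sp(1)$. Again $N$ unitary
nodes remain.

\subsection{Convergence}

Take $x$ and $\eta$ imaginary, and put $\sigma_a=\im z_a$, $\rho_i=\im x_i$. The factor
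$G(Y\pm\eta)$ is bounded. By (\ref{bound}) the integrand of (\ref{S}) is at most
$Ce^{-\pi E}$, where
\begin{align*}
E={}&(\kappa+2\delta)\sum_{a,i}\max(|\sigma_a|,|\rho_i|)
+(\omega-\kappa-4\delta)\sum_{a<c}|\sigma_a+\sigma_c|\\
&+(\omega-4\delta)\sum_a|\sigma_a|-\omega\sum_{a<c}|\sigma_a-\sigma_c| .
\end{align*}
For $t>0$ let $p$, $q$ and $L$ count the variables with $\sigma_a>t$, $\sigma_a<-t$ and
$|\rho_i|>t$ respectively, and let $d=p+q$. The four sums above are the integrals over $t$ of
\[
n(d+L)-dL,\qquad d(n-1)-2pq,\qquad d,\qquad 2pq+d(n-d).
\]
Hence $E=\int_0^\infty e\,dt$ with
\begin{equation}\label{layer}
e=\kappa\big[nL+p(p+1-L)+q(q+1-L)\big]+(\tau-2\delta)(p-q)^2+2\delta(n-d)(L-d).
\end{equation}

Consider first a single node. Since $E$ does not decrease with $|\rho_i|$, setting $L=0$
gives $E\ge(\kappa-2n\delta)\sum_a|\sigma_a|$. So $S_n$ is holomorphic for
$|\re x_i|<\tau/2$ and $|\re\eta|<\kappa/2$, and is analytic in $\kappa$ and $b$. A real part
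of $x_i$ changes the exponent of each $G(z_a\pm x_i)$ by at most $2\pi|\re x_i||\rho_i|$.
Therefore, on closed subtubes,
\begin{equation}\label{growth}
|S_n(x;\eta)|\le C\exp\Big(2\pi n\sum_i|\re x_i|\,|\im x_i|\Big).
\end{equation}

Now consider the whole quiver (\ref{quiver}). Let $l_j$ eigenvalues of the $j$th symplectic
node exceed $t$ in modulus, so that $L_i=l_{i-1}+l_i$ and $l_0=l_N=0$. That node adds
$-2\kappa l_j(2r_j-l_j+1)$ to the total $e$. Each of its $f_j$ half-hypermultiplets adds
$\kappa l_j$. Minimizing over integers $p,q$ shows that the square bracket in (\ref{layer})
is at least $nL+L-\lceil L^2/2\rceil$. Since $n_j+n_{j+1}+f_j=4r_j$, the total at $\delta=0$
obeys
\begin{equation}\label{total}
e_{\rm tot}\ge\kappa\sum_i\Big\lfloor\frac{(l_i-l_{i-1})^2}2\Big\rfloor
+\tau\sum_i(p_i-q_i)^2\ge0 .
\end{equation}

Suppose this total vanishes. Then $p_i=q_i$ is a minimizer in every unitary node, so
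$L_i-2\le d_i\le L_i$. The $\delta$-terms in (\ref{layer}) are then nonnegative. If all $l_j$
vanish, so do all $d_i$. Otherwise let $l_j$ be the last nonzero one. By (\ref{total}) it
equals 1. The next unitary node then has $L=1$ and $d=0$, and its $\delta$-term is strictly
positive.

There are finitely many choices of $(p_i,q_i,l_j)$. For small $\delta>0$, therefore,
$e_{\rm tot}$ has a positive lower bound on all the nonzero choices. The full integrand
decays exponentially in every direction, and (\ref{Zt}) converges absolutely for all
$b,\kappa,\tau>0$.

The argument also covers the quiver for $SO(2k)$. Its extra half-hypermultiplet contributes
$\kappa l_1$, which is the lower bound used for the node it replaces, and strict positivity
never came from that node.

\section{The partition function of the unitary node}

In this section we show that for $\kappa=b$, $x=i\xi/b$ and $\eta=ibm$,
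\begin{equation}\label{closed}
S_n=C_n(m)\sum_{\epsilon\in\{\pm1\}^n}
\frac{e^{2\pi im\sum_i\epsilon_i\xi_i}}{\prod_{i\le j}\sh(\epsilon_i\xi_i+\epsilon_j\xi_j)},
\qquad C_{2r}=\frac{i^r}{\ch m\,\sh^r2m},\quad C_{2r-1}=\frac{i^{-r}}{\sh^r2m}.
\end{equation}
The gamma functions in (\ref{J}) do not cancel in pairs, so we proceed indirectly. We first
find a recursion in $n$ and a system of difference equations, both for general $\kappa$.
Then we solve them.

\subsection{Higgsing}

For $n\ge1$ we claim
\begin{equation}\label{higgs}
\lim_{x_n\to-\tau/2}\frac{S_n(x;\eta)}{G(\tau+2x_n)}
=G(\tau)\prod_{i<n}G(\tau/2\pm x_i)\;S_{n-1}(x_1,\dots,x_{n-1};\eta).
\end{equation}
Fix a small $\delta<\min(b,1/b)$ and move $x_n$ towards $-\tau/2$. The poles $z_a=-x_n$ cross
the contour. Double residues vanish because of the zeros of $1/G(z_a-z_c)$. The integral over
the straight contour is regular at $x_n=-\tau/2$. The $n$ single residues are equal, and
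together they give
\[
G(\tau+2x_n)\,G(-2x_n)\prod_{i<n}G(-x_n\pm x_i)
\]
times the integral (\ref{S}) of rank $n-1$, with $Y$ shifted by $-x_n-\tau/2$ and with the
insertion $\prod_{a<n}G(\tau+x_n-z_a)/G(-x_n-z_a)$. In the limit the shift vanishes and the
insertion is 1. This proves (\ref{higgs}).

\subsection{The difference equations}

Let $h(u)$ be any polynomial in $s(u)^2$ of degree at most $n-1$, and let $h_*$ be its
coefficient of degree $n-1$. Since $s(u\pm v)=s(u)^2-s(v)^2$, Lagrange interpolation gives
\begin{equation}\label{lagrange}
\sum_{a=1}^n\frac{h(v_a)}{\prod_{c\ne a}s(v_a\pm v_c)}=h_* .
\end{equation}
Let $T_i^\epsilon$ shift $x_i$ by $\epsilon b$. Put $u_0=-b/2$, $u_1=u_0+1/(2b)$, and
\[
A(u)=\frac{s(2u+\kappa)s(2u+\kappa+b)}{s(2u+b)},\qquad \Pi(u)=\prod_js(u\pm x_j).
\]
Define
\begin{align}
M_h&=\sum_{i,\epsilon}\frac{A(\epsilon x_i)\,h(\epsilon x_i+\kappa/2)}
{s(2\epsilon x_i)\prod_{j\ne i}s(x_i\pm x_j)}\,T_i^\epsilon+U_h,\label{Mh}\\
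U_h&=\frac{s(\kappa)s(\kappa-b)}2
\left[\frac{h(u_0+\kappa/2)}{\Pi(u_0)}-(-1)^n\frac{h(u_1+\kappa/2)}{\Pi(u_1)}\right].\nonumber
\end{align}
We claim that for sufficiently small $b$, for $0<\kappa<\omega-2b$ and for
$|\re x_i|<\tau/2-b$,
\begin{equation}\label{system}
M_hS_n=2h_*\cos(2\pi b\eta)\,S_n\qquad\text{for every }h .
\end{equation}

By analyticity it suffices to take $x,\eta$ imaginary and $\omega/3\le\kappa\le2\omega/3$.
For small $b$ we may then use $\delta=b$. The contour shifts and sine factors below change $E$
by $O(b)\sum_a|\sigma_a|$, so all the integrals converge.

Consider the function of period $1/b$
\[
F(u)=\frac{A(u)\,h(u+\kappa/2)}{\Pi(u)}\,R(u),\qquad
R(u)=\prod_a\frac{s(z_a+u)}{s(z_a-u-b)} .
\]
As $u\to\mp i\infty$ it tends to $\pm ih_*e^{\pm2\pi ibY}$; here we use
$2Y=2\sum_az_a+(n+1)\kappa-nb-n/b$. So the sum of its residues in one period, multiplied by
$2\pi b$, is $2h_*\cos2\pi bY$. We list the residues in this normalization.

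We have $R(\epsilon x_i)=T_i^\epsilon J/J$, $R(u_0)=1$ and $R(u_1)=(-1)^n$. The poles at
$\pm x_i$, $u_0$ and $u_1$ therefore give $M_hJ/J$. The only other poles are at $u=z_a-b$, and
they give
\[
\mathcal R_a=-\frac{s(2z_a+\kappa-2b)\,s(2z_a+\kappa-b)\,h(z_a-b+\kappa/2)}{\Pi(z_a-b)}
\prod_{c\ne a}\frac{s(z_a+z_c-b)}{s(z_c-z_a)} .
\]
Let $z'$ be $z$ with $z_a$ lowered by $b$. Applying (\ref{G}) to (\ref{J}) we find
\begin{equation}\label{key}
J(z)\,\mathcal R_a=-J(z')\,
\frac{h(z'_a+\kappa/2)}{\prod_{c\ne a}s(z'_a-z'_c)\,s(z'_a+z'_c+\kappa)} .
\end{equation}

Multiply (\ref{key}) by $G(Y\pm\eta)$, integrate, and move $\re z'_a$ from $\tau/2-2b$ to
$\tau/2-b$. No pole is crossed. Indeed, $s(z'_a-z'_c)$ cancels against the vector multiplet.
The other sine combines with $X$ into $1/G(z'_a+z'_c+\kappa+b)$, whose first pole is at
$z'_a+z'_c=\tau-b$. All $n$ terms now have the same contour, and we sum them by
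(\ref{lagrange}) with $v_a=z'_a+\kappa/2$. The shift has replaced $G(Y\pm\eta)$ by
\[
G(Y+b\pm\eta)=(2\cos2\pi b\eta-2\cos2\pi bY)\,G(Y\pm\eta).
\]
Write $\langle\cdot\rangle$ for an insertion in (\ref{S}). The residue theorem has become
\[
M_hS_n-h_*\langle2\cos2\pi b\eta-2\cos2\pi bY\rangle=h_*\langle2\cos2\pi bY\rangle .
\]
The terms with $Y$ cancel, and this is (\ref{system}).

\subsection{The solution for $\kappa=b$}

At $\kappa=b$ we have $U_h=0$ and $A(u)=s(2u+2b)$. Put $y=e^{2\pi ib\eta}$ and
\begin{equation}
f_\epsilon(x)=\frac{e^{2\pi i\eta\sum_i\epsilon_ix_i}}
{\prod_{i\le j}s(\epsilon_ix_i+\epsilon_jx_j)} .
\end{equation}
These $2^n$ functions solve (\ref{system}). For $\epsilon=(1,\dots,1)$, the forward shifts in
$M_hf_\epsilon/f_\epsilon$ sum to $yh_*$ and the backward shifts sum to $h_*/y$. This is
(\ref{lagrange}) with $v_i=x_i+b/2$ and with $v_i=x_i-b/2$. The other signs follow by symmetry.

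We must show that $S_n$ is a combination of the $f_\epsilon$ whose coefficients are constant,
and not merely periodic. Take $b$ small and $\eta$ imaginary with $1/3\le y\le1/2$. Fix a closed
box $K$ with nonempty interior inside $1/(2n)>X_1>\dots>X_n>0$, and let
$\Omega=\{x:b\re x\in K\}$. Near $\Omega$ the functions $\cot\pi b\alpha(x)$ are uniformly
bounded for all roots $\alpha$ of $Sp(n)$. A shift of $x$ by $O(b)$ thus multiplies
$s(\alpha(x))$ by $1+O(b^2)$.

\subsubsection*{A solution is fixed by $2^n$ values}

At a given point $x$ choose $h(u)=\prod_{j\ne i}s(u\pm(x_j+b/2))$. Then $h_*=1$, and $T_j^+$
drops out of (\ref{Mh}) for $j\ne i$. The coefficients of $T_i^\pm$ are $1+O(b^2)$. For
$j\ne i$ the coefficient of $T_j^-$ is $-s(b)s(2x_j)/s(x_j\pm x_i)$ times $1+O(b^2)$, and this
is $O(b^2)$. So every solution $f$ obeys, uniformly near $\Omega$,
\begin{equation}\label{near}
(T_i^++T_i^--y-1/y)f=O(b^2)\,T_i^+f+\sum_jO(b^2)\,T_j^-f .
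\end{equation}

Consider the values $f(x-b\nu)$ with $\nu\in\mathbb Z_{\ge0}^n$ and $|\nu|\le n+1$. Impose the
$i$th equation (\ref{near}) at each $x-b\nu$ with $\nu_i\ge1$ and $|\nu|\le n$. These equations
involve only the listed values. Without the $O(b^2)$ terms, they determine all the values
recursively from those with $\nu\in\{0,1\}^n$. Injectivity of a finite matrix is an open
condition. Hence, for small $b$, a solution which vanishes for $\nu\in\{0,1\}^n$ vanishes for
all $|\nu|\le n+1$.

\subsubsection*{The coefficients are constant}

For $\nu\in\{0,1\}^n$ we have
$f_\epsilon(x-b\nu)/f_\epsilon(x)=\prod_iy^{-\epsilon_i\nu_i}+O(b^2)$. The leading term is a
tensor power of an invertible $2\times2$ matrix, so this $2^n\times2^n$ matrix has a bounded
inverse. We can therefore define holomorphic functions $\varphi_\epsilon$ on $\Omega$ by
\begin{equation}\label{phi}
S_n(x-b\nu)=\sum_\epsilon\varphi_\epsilon(x)f_\epsilon(x-b\nu),\qquad\nu\in\{0,1\}^n .
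\end{equation}
By the previous step, (\ref{phi}) holds for all $|\nu|\le n+1$. So $\varphi_\epsilon$ has period
$b$ in each variable. From (\ref{growth}) and $|\re x_i|<1/(2nb)$ we get
\[
|\varphi_\epsilon(x)|\le C\exp\Big[\Big(\frac\pi b+\pi(n+1)b\Big)\sum_i|\im x_i|\Big].
\]
A nonconstant Fourier mode of period $b$ grows at a rate of at least $2\pi/b$. For $(n+1)b^2<1$
the $\varphi_\epsilon$ are thus constant. Sign changes of $x$ fix $S_n$ and permute the
independent functions $f_\epsilon$ transitively, so the constants are equal. This gives the form
(\ref{closed}) with some $C_n(m)$.

\subsubsection*{The normalization}

At $\kappa=b$, equation (\ref{higgs}) reads
\[
\operatorname*{Res}_{\xi_n=i/2}S_n=\frac{S_{n-1}}{4\pi i\prod_{j<n}\ch\xi_j}.
\]
The sum in (\ref{closed}) has residue equal to the sum of rank $n-1$ times
\[
-\frac{i^{1-n}\,\big(e^{-\pi m}+(-1)^ne^{\pi m}\big)}{4\pi\prod_{j<n}\ch\xi_j}.
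\]
Hence $C_n=i^nC_{n-1}/(e^{-\pi m}+(-1)^ne^{\pi m})$. Starting from $C_0=1/\ch m$ we obtain the
constants in (\ref{closed}).

So far $b$ is small and $m$ lies in an interval. By section 3.3, $S_n$ is analytic in $m$ and in
$b$. Continuing first in $m$ and then in $b$ proves (\ref{closed}) for all real $m$ and all
$b>0$, in particular on the round sphere.

\section{The mirror of $SO(2k+1)$ gauge theory}

In this section and the next we set $\kappa=b$. We take the masses nonzero with distinct absolute
values; the general case follows by continuity. With
$\hat f(\lambda)=\int f(u)e^{-2\pi i\lambda u}du$, we need three standard transforms:
\begin{align}
\psi_m(u)&=\frac{2\sin2\pi mu}{\ch u},&
\hat\psi_m(\lambda)&=\frac{-i\sh\lambda\,\sh m}{\ch(m\pm\lambda)},\label{F1}\\
w_m(u)&=\frac{2\sin2\pi mu}{\sh u\,\sh2m},&
\hat w_m(\lambda)&=\frac1{\ch(m\pm\lambda)},\label{F2}\\
t_m(u)&=\frac{\sin2\pi mu\,\coth\pi u}{\sh2m},&
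\hat t_m(\lambda)&=\frac1{\sh(m\pm\lambda)}\quad(\lambda\ne\pm m).\label{F3}
\end{align}
The last one is a transform of tempered distributions.

\subsection{$SO(3)$ with 2 flavors}

Here the quiver $SO(3)\times Sp(1)\times SO(3)$ of \cite{FH} becomes
$U(1)\times Sp(1)\times U(1)$. Each $U(1)$ has four fields of charge 1 and one of charge $-2$.
From (\ref{closed}),
\begin{equation}\label{S1}
S_1=\frac{2\sin2\pi m\xi}{\sh2\xi\,\sh2m}.
\end{equation}
Parseval's formula and (\ref{F1}) give
\[
\Zt_3=\frac12\int\frac{\psi_{m_1}(\xi)\psi_{m_2}(\xi)\,d\xi}{\sh2m_1\,\sh2m_2}
=\frac12\int\frac{\sh^2\lambda\;d\lambda}{\prod_{i=1}^2\ch m_i\,\ch(m_i\pm\lambda)}=Z_3 .
\]
At zero mass both integrals equal $1/(48\pi)$.

\subsection{The general case}

By absolute convergence we may integrate node by node. We use the Cauchy determinant
\begin{equation}\label{cauchy}
\frac{\prod_{i<j}\sh(a_i-a_j)\prod_{i<j}\sh(c_i-c_j)}{\prod_{i,j}\sh(a_i+c_j)}
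=\det\frac1{\sh(a_i+c_j)}
\end{equation}
and the Andr\'eief formula
\begin{equation}\label{and}
\int\frac{d^r\upsilon}{2^rr!}\det[f_i(\upsilon_l)]\det[g_j(\upsilon_l)]
=\det\Big[\frac12\int f_i\,g_j\Big].
\end{equation}

Split the arguments of $S_n$ into those of its two symplectic neighbors, $\xi$ and $\upsilon$.
For $a_i=\epsilon_i\xi_i$ we have
\[
\frac{\Delta(\xi)}{\prod_{i\le j}\sh(a_i+a_j)}=\prod_i\epsilon_i\prod_{i<j}\sh(a_i-a_j),
\]
and likewise for $c_j=\epsilon'_j\upsilon_j$. Each term of $\Delta(\xi)\Delta(\upsilon)S_n$ is thus
the left side of (\ref{cauchy}), multiplied by $C_n$, by signs and by plane waves. The sums over
signs can be done row by row and column by column.

\subsubsection*{The middle nodes}

For $n=2k$ this gives
\[
\Delta(\xi)\Delta(\upsilon)S_{2k}
=\frac1{\ch m}\det\big[w_m(\xi_i-\upsilon_j)-w_m(\xi_i+\upsilon_j)\big].
\]
By (\ref{and}), for decaying odd functions $g_l$,
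\begin{equation}\label{middle}
\int d\mu_k(\upsilon)\,S_{2k}(\xi,\upsilon;m)\,\frac{\det[g_l(\upsilon_j)]}{\Delta(\upsilon)}
=\frac1{\ch m}\,\frac{\det[(w_m*g_l)(\xi_i)]}{\Delta(\xi)} .
\end{equation}
After Fourier transformation the node multiplies by $1/[\ch m\prod_j\ch(m\pm\lambda_j)]$. This is
exactly one flavor of $SO(2k+1)$ with mass $m$.

\subsubsection*{The tails}

For $n=2r-1$ there are $r$ variables $\xi$ and $r-1$ variables $\upsilon$. Send $c_r\to+\infty$ in
(\ref{cauchy}) and use $e^{\pi u}/\sh u=(1+\coth\pi u)/2$. The left side of (\ref{cauchy}) with
only $r-1$ variables $c_j$ is then $\det[-\frac12\coth\pi(a_i+c_j)\,|\,1]$, where the bar separates
the last column. Summing over signs,
\begin{equation}\label{tailkernel}
\Delta(\xi)\Delta(\upsilon)S_{2r-1}=\frac1{\sh2m}
\det\big[t_m(\xi_i-\upsilon_j)-t_m(\xi_i+\upsilon_j)\;\big|\;2\sin2\pi m\xi_i\big].
\end{equation}

Let $\Psi_r(\xi)$ be the partition function of the tail $U(1)-Sp(1)-\dots-U(2r-1)$, with $\xi$ the
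parameters of the next symplectic node. We claim
\begin{equation}\label{tail}
\Psi_r(\xi)=(-1)^{r(r-1)/2}\,\frac{\det[2\sin2\pi m_l\xi_i]}{\Delta(\xi)\,\Delta(m_1,\dots,m_r)} .
\end{equation}
For $r=1$ this is (\ref{S1}). For the induction step we integrate (\ref{tailkernel}), with $m=m_r$,
against $\Psi_{r-1}$. As $|\upsilon_j|\to\infty$ the $j$th column approaches a multiple of the last
one exponentially fast. The integral therefore converges absolutely, and we may insert
$e^{-\gamma\sum_j\upsilon_j^2}$ and let $\gamma\to0$ afterwards.

Expand along the last column and apply (\ref{and}). The $l$th column becomes the convolution of
$t_{m_r}$ with $2e^{-\gamma\upsilon^2}\sin2\pi m_l\upsilon$. Since $\hat t_{m_r}$ is smooth near
$\pm m_l$, this tends to $2\sin(2\pi m_l\xi_i)/\sh(m_r\pm m_l)$. The step thus adds the column
$2\sin2\pi m_r\xi_i$ and divides by $\sh2m_r\prod_{l<r}\sh(m_r\pm m_l)$, which proves (\ref{tail}).

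\subsubsection*{Gluing}

Call the masses of the left tail $m_l$, those of the right tail $m'_l$, and the remaining $N-2k$
masses $m''_i$. The half-hypermultiplets turn the sines in (\ref{tail}) into the functions
$\psi_m$. The signs of the two tails cancel. We apply (\ref{middle}) to each middle node, and then
use (\ref{and}) and Parseval's formula. The result is
\begin{equation}\label{glued}
\Zt_{2k+1}=\frac{\prod_l\sh m_l\,\sh m'_l}{\Delta(m)\Delta(m')\prod_i\ch m''_i}\;
\det_{l,j}\left[\frac12\int\frac{\sh^2\lambda\;d\lambda}
{\ch(m_l\pm\lambda)\,\ch(m'_j\pm\lambda)\prod_i\ch(m''_i\pm\lambda)}\right].
\end{equation}

Now read (\ref{and}) from right to left. Since $\ch(m\pm\lambda)=\ch2m+\ch2\lambda$, the rational
Cauchy determinant gives
\[
\det\frac1{\ch(m_l\pm\lambda_j)}
=\frac{\prod_{j<l}\sh(m_j\pm m_l)\,\sh(\lambda_j\pm\lambda_l)}{\prod_{j,l}\ch(m_l\pm\lambda_j)},
\]
and similarly for $m'$. The factors $\sh(m_j\pm m_l)$ cancel against $\Delta(m)$, leaving
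$\sh m_l/\sh2m_l=1/\ch m_l$. What remains is (\ref{Zodd}). This proves the first equation of
(\ref{main}).

\section{The mirror of $SO(2k)$ gauge theory}

\subsection{$SO(2)$ with 1 flavor}

The quiver is $Sp(1)\times U(1)$, with three half-hypermultiplets for $Sp(1)$. At zero mass
$S_1=\xi/\sh2\xi$, so
\[
\Zt_2=\frac12\int\frac{\xi\,\sh\xi}{\ch^2\xi}\,d\xi=\frac1{4\pi}.
\]
This is $Z_2=1/(2\pi)$ times the factor $1/2$ of a free hypermultiplet.

\subsection{The general case}

Let $N\ge2k-1$. An expectation value for one of $N+1$ flavors breaks $SO(2k+1)$ to $SO(2k)$, and
each other flavor leaves a free hypermultiplet. We carry out this Higgsing on the identity just
proved. Call the masses $m_0,\dots,m_N$, with $m_0$ on the leftmost node, and multiply both sides
by $\ch m_0$.

On the mirror side $m_0$ enters only through
\[
\ch m_0\;S_1(\xi;m_0)=\frac{2\sin2\pi m_0\xi}{\sh m_0\,\sh2\xi}.
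\]
This is bounded by $C/\ch\xi$, locally uniformly for $|\im m_0|\le1/2$. At $m_0=i/2$ it equals
$1/(2\ch\xi)$. By section 3.3 the quiver with $1/\ch\xi$ in this position converges absolutely. The
integral is therefore holomorphic in the open strip, and it tends to $\frac12\Zt_{2k}$ as
$m_0\to i/2$.

On the orthogonal side $m_0$ enters (\ref{Zodd}) through
\[
\prod_j\frac{\sh^2\lambda_j}{\ch(m_0\pm\lambda_j)}
=\prod_j\frac{\ch2\lambda_j-2}{\ch2\lambda_j+\ch2m_0}.
\]
The integral is holomorphic in the same open strip, so the identity holds there. For $m_0=i\theta$
with $\theta$ increasing to $1/2$, the product increases to 1 almost everywhere. Comparing with
(\ref{Zeven}), the limit of the integral is $\frac12Z_{2k}\prod_{i=1}^N(\ch m_i)^{-1}$. This proves
the second equation of (\ref{main}).

\section{Two checks involving the axial symmetry}

\subsection{The R-symmetry}

In an $\mathcal N=2$ theory the R-symmetry can mix with the axial symmetry. We should check that the
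value $\kappa=\tau$ is the one allowed by extremization \cite{Jaf}. Set the masses to zero and regard
$\Zt$ as a function of $b$ and $\kappa$. It is invariant under $b\to1/b$, so $\partial_b\Zt=0$ at
$b=1$ for every $\kappa$. We have shown that it is constant along $\kappa=b$. Differentiating along
this line gives, at $b=\kappa=1$,
\begin{equation}
\partial_\kappa\Zt=0,\qquad\partial_\kappa^2\Zt=-\partial_b^2\Zt .
\end{equation}
So the $\mathcal N=4$ R-charges do extremize the partition function. The second equation relates the
two point functions of the axial current and of the stress tensor. By section 2.2 it is the same
relation that holds in an $\mathcal N=4$ gauge theory.

\subsection{Line operators}

Split the variables of $S_n$ into $r$ variables $x$ and $r'$ variables $x'$. Let $\Pi_x$ and
$\Pi_{x'}$ be the corresponding factors of $\Pi$, and define $h$ by
\[
s(\kappa)\,s(2u+\kappa)\,h(u+\kappa/2)=\Pi_x(u+\kappa)\Pi_{x'}(u)-\Pi_x(u)\Pi_{x'}(u+\kappa).
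\]
The right side is odd in $u+\kappa/2$, so $h$ is a polynomial of the allowed kind. The limit
$u\to-i\infty$ gives $h_*=s((r-r')\kappa)/s(\kappa)$. Equation (\ref{system}) becomes
\begin{equation}\label{hooft}
(D_x-D_{x'})S_n=\frac{s((r-r')\kappa)}{s(\kappa)}\;2\cos(2\pi b\eta)\,S_n,
\end{equation}
where
\[
D_x=\sum_{i,\epsilon}\frac{A(\epsilon x_i)}{s(2\epsilon x_i)}
\prod_{j\ne i}\frac{s(\epsilon x_i+\kappa\pm x_j)}{s(x_i\pm x_j)}\,T_i^\epsilon
+\frac12\left[\frac{\Pi_x(u_0+\kappa)}{\Pi_x(u_0)}
+(-1)^n\frac{\Pi_x(u_1+\kappa)}{\Pi_x(u_1)}\right].
\]
This is an operator of Koornwinder type \cite{Koo}. We interpret it as the basic 't~Hooft loop on the
D3-branes, which is S-dual to a Wilson loop. By (\ref{hooft}) it passes freely through a middle node,
and it picks up $2\cos2\pi b\eta$ across a node of the tail. A Wilson loop behaves in just this way
when it crosses a flavor D5-brane, or a D5-brane at position $\eta$ on which a D3-brane ends. This
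check holds for general $\kappa$, in the range stated before (\ref{system}).

\section{Conclusion}

We have replaced the orthogonal nodes of the O3-plane mirror of $SO(N_c)$ by unitary nodes which carry
the hidden FI-parameters. The partition function of the new quiver converges. It reproduces that of
$SO(N_c)$, with all masses, for every rank and every good number of flavors.

Some questions remain open. We have proved the equality on the line $\kappa=b$, which contains the
round sphere, but not for an arbitrary axial mass, and we have not compared superconformal indices.
The enhancement to $\mathcal N=4$ is supported by section 7 but is not derived. For even $N_c$ it would
be good to have a quiver without the free hypermultiplets. Finally, (\ref{middle}) is a local statement
about one flavor, so the same node should be useful for the product gauge groups and the elliptic
models of \cite{FH}.

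\begin{thebibliography}{99}
\bibitem{IS} K.~Intriligator and N.~Seiberg, hep-th/9607207.
\bibitem{HW} A.~Hanany and E.~Witten, hep-th/9611230.
\bibitem{KWY} A.~Kapustin, B.~Willett and I.~Yaakov, arXiv:1003.5694.
\bibitem{BP} S.~Benvenuti and S.~Pasquetti, arXiv:1105.2551;
T.~Nishioka, Y.~Tachikawa and M.~Yamazaki, arXiv:1105.4390.
\bibitem{FH} B.~Feng and A.~Hanany, \emph{Mirror symmetry by O3-planes}, hep-th/0004092.
\bibitem{GW} D.~Gaiotto and E.~Witten, arXiv:0807.3720.
\bibitem{Kap} A.~Kapustin, hep-th/9806238.
\bibitem{CHMZ} S.~Cremonesi, A.~Hanany, N.~Mekareeya and A.~Zaffaroni, arXiv:1410.1548.
\bibitem{CH} S.~Cabrera and A.~Hanany, arXiv:1711.02378.
\bibitem{HMZ} W.~Harding, N.~Mekareeya and Z.~Zhong, arXiv:2505.03875.
\bibitem{AC} B.~Assel and S.~Cremonesi, arXiv:1802.04285.
\bibitem{CFHM} S.~Cremonesi, G.~Ferlito, A.~Hanany and N.~Mekareeya, arXiv:1408.6835.
\bibitem{CG} R.~Comi and S.~Garavaglia, arXiv:2612.29349.
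\bibitem{GHLS} I.~Garc\'ia Etxebarria, B.~Heidenreich, M.~Lotito and A.~K.~Sorout, arXiv:2111.08022.
\bibitem{Dtype} \emph{$\mathcal N=1$ Lagrangians with supersymmetry enhancement for D-type conformal
matter on a torus}, arXiv:2612.28698.
\bibitem{GSZ} W.~Gu, E.~Sharpe and H.~Zou, arXiv:2008.02281.
\bibitem{SW} V.~P.~Spiridonov and S.~O.~Warnaar, Adv.\ Math.\ 207 (2006) 91;
N.~Iorgov and V.~Shadura, Theor.\ Math.\ Phys.\ 142 (2005) 289.
\bibitem{BBP} F.~Benini, S.~Benvenuti and S.~Pasquetti, arXiv:1703.08460.
\bibitem{Kan} J.~Kaneko, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 29 (1996) 583.
\bibitem{KNS} Y.~Komori, M.~Noumi and J.~Shiraishi, arXiv:0812.0279.
\bibitem{Rui} S.~N.~M.~Ruijsenaars, J.\ Math.\ Phys.\ 38 (1997) 1069;
Commun.\ Math.\ Phys.\ 206 (1999) 639.
\bibitem{HHL} N.~Hama, K.~Hosomichi and S.~Lee, arXiv:1102.4716.
\bibitem{CKS} S.~M.~Chester, R.~R.~Kalloor and A.~Sharon, arXiv:2102.05643.
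\bibitem{Jaf} D.~L.~Jafferis, arXiv:1012.3210.
\bibitem{Koo} T.~H.~Koornwinder, Contemp.\ Math.\ 138 (1992) 189.
\end{thebibliography}

\end{document}
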